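\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\bbR{\mathbb R}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cD{\mathcal D}
\newcommand\eps{\varepsilon}
\newcommand\gf{\varphi}
\newcommand\gl{\lambda}
\newcommand\gL{\Lambda}
\newcommand\hL{\widehat\Lambda}
\newcommand\tmu{\widetilde\mu}
\newcommand\bp{\bar p}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\tr{^{\mathsf t}}
\newcommand\ind[1]{\mathbf 1\{#1\}}
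\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}
\newcommand\asto{\overset{\mathrm{a.s.}}{\longrightarrow}}
\newcommand\step[1]{\smallskip\noindent\emph{Step #1.}}

\title[P\'olya urns with arbitrary weights]
{A.s.\ convergence for random walk P\'olya urns with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study P\'olya urns of random walk type on $\bbR^d$ in which the $n$th
replacement has an arbitrary mass. Whenever the random walk has a scaling
limit, we give a necessary and sufficient condition on the masses for a.s.\
convergence of the rescaled colour distribution. For regular masses and
offsets with finite variance, it says that the logarithm of the total mass is
$o\bigl(\sqrt{n/(\log\log n\,\log\log\log n)}\bigr)$. The threshold is
$\sqrt n/\log\log n$ for non-normal stable limits, and $\sqrt n$ for
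convergence in probability. We also treat unbalanced urns with i.i.d.\
replacements, without an $L\log L$ condition. This extends theorems for unit
masses by Janson (2018; finite variance) and Blanc-Renaudie (2023; stable
limits).
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The composition of a P\'olya urn with colour space $\bbR^d$ is a non-zero
finite measure $\mu$, and drawing a ball means sampling from
$\tmu:=\mu/\mu(\bbR^d)$. Our urns start from an arbitrary composition $\mu_0$.
At step $n$, a colour $X_n$ is drawn from $\tmu_{n-1}$, and
\begin{equation}\label{urn}
 \mu_n:=\mu_{n-1}+w_n\,\delta_{X_n}*K_n .
\end{equation}
The \emph{weights} $w_n\ge0$ are given numbers. The $K_n$ are i.i.d.\ random
probability measures on $\bbR^d$, with $K_n$ independent of $X_n$ and of the
past. We call $\nu:=\E K_n$ the \emph{offset distribution}, and let
$\eta\sim\nu$.

With $w_n=1$, the choices $K_n=\delta_{\eta_n}$ (for i.i.d.\ $\eta_n\sim\nu$)
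and $K_n=\nu$ give the SBARW and DARW urns of Janson \cite{Janson}. Let
$\Theta_{a,b}$ map a measure to its image under $x\mapsto(x-b)/a$. The main
theorem of \cite{Janson} says that for these two urns, if $\E|\eta|^2<\infty$
and $m:=\E\eta$, then
\begin{equation}\label{janson}
 \Theta_{\sqrt{\log n},\,m\log n}(\tmu_n)\asto N\bigl(0,\E[\eta\eta\tr]\bigr)
\end{equation}
in the weak topology. Convergence in probability had been obtained by
Bandyopadhyay and Thacker \cite{BT1,BT2} and by Mailler and Marckert \cite{MM};
the latter authors also proved a.s.\ convergence under an exponential moment.
Blanc-Renaudie \cite{BR} later proved the analogue of \eqref{janson} for stable
limits with power norming.

Time-dependent weights were studied for two colours by Pemantle
\cite{Pemantle}, and they correspond to the weighted recursive trees of
Borovkov and Vatutin \cite{BV}. For $\eta\equiv1$, the urn records the weighted
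profile of such a tree. S\'enizergues \cite{Sen} found very precise a.s.\
asymptotics of the profile when the total weight grows like a power of $n$.
Mailler and Uribe Bravo \cite{MUB} proved convergence in probability for the
closely related occupation measure of a walk with relocations. They treat two
parametric families of weights, growing at most like $\exp(Cn^\delta)$ with
$\delta<1/2$, and point out that the result may fail for $\delta\ge1/2$.

Our purpose is to determine exactly for which weights \eqref{janson} and its
stable analogues hold. Let
\begin{equation}
 W_n:=\mu_n(\bbR^d),\qquad \gamma_n:=w_n/W_n\in[0,1),\qquad
 t_n:=\gamma_1+\dots+\gamma_n .
\end{equation}
The only standing assumption on the weights is $W_n\to\infty$; equivalently,
$t_n\to\infty$. Let $L_t$ be the sum of a $\operatorname{Po}(t)$ number of
independent copies of $\eta$. We assume that
\begin{equation}\label{A}
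 \frac{L_t-b(t)}{a(t)}\dto\gL,\qquad t\to\infty,
\end{equation}
where $a(t)>0$ is non-decreasing and the distribution $\gL$ is not a point
mass. Then $\gL$ is stable, of some index $\alpha\in(0,2]$. (An assumption of
this form is unavoidable, see Remark~\ref{RA}.) If $0<\E|\eta|^2<\infty$, we
take $a(t)=\sqrt t$, $b(t)=mt$ and $\gL=N(0,\E[\eta\eta\tr])$. Put
\[
 \gL_n:=\Theta_{a(t_n),b(t_n)}(\tmu_n),\qquad a_j:=a(2^j),\qquad
 p_j:=\P(a_j<|\eta|\le a_{j+1}).
\]
Finally, let $\sigma_k$ be independent symmetric random signs, and define, for
integers $0\le i<j$,
\[
 I(i,j):=\{k:2^i<t_k\le2^j\},\qquad
 \pi_\eps(i,j):=\P\Bigl(\Bigl|\sum_{k\in I(i,j)}\sigma_k\gamma_k\Bigr|>\eps\Bigr).
\]

\begin{theorem}\label{TP}
Consider the urn \eqref{urn}, and assume $W_n\to\infty$ and \eqref{A}. Then
$\gL_n\asto\gL$ if and only if, for every $\eps>0$,
\begin{align}
 \sum_{0\le i<j}\exp(-2^{j-i})\,\pi_\eps(i,j)&<\infty,\label{T1}\\
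 \sum_{0\le i<j}2^ip_j\,\pi_\eps(i,j)&<\infty.\label{T2}
\end{align}
Otherwise, the event $\gL_n\to\gL$ has probability $0$.

In particular, if\/ $0<\E|\eta|^2<\infty$, then
\begin{equation}\label{clt}
 \Theta_{\sqrt{t_n},\,mt_n}(\tmu_n)\asto N\bigl(0,\E[\eta\eta\tr]\bigr)
\end{equation}
if and only if \eqref{T1} holds for every $\eps>0$.
\end{theorem}

The last part follows from the first, since then $\sum_j2^jp_j\le\E|\eta|^2$
and \eqref{T2} is automatic. Thus the validity of \eqref{clt} depends on the
weights alone. For convergence in probability the condition is simpler.

\begin{theorem}\label{Tprob}
In the setting of Theorem~\ref{TP}, $\gL_n\pto\gL$ if and only if
$\Gamma_j:=\sum_{k\in I(j-1,j)}\gamma_k^2\to0$ as $j\to\infty$.
\end{theorem}

For regular weights the conditions become explicit.

\begin{theorem}\label{Treg}
In the setting of Theorem~\ref{TP}, suppose that $t_n\gamma_n$ is within
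constant factors of a non-increasing sequence.
\begin{enumerate}
\item[(i)] $\gL_n\pto\gL$ if and only if $t_n\gamma_n\to0$.
\item[(ii)] If\/ $\E|\eta|^2<\infty$, then $\gL_n\asto\gL$ if and only if
\[ t_n\gamma_n\,\log\log t_n\,\log\log\log t_n\to0.\]
\item[(iii)] If $\alpha<2$, then $\gL_n\asto\gL$ if and only if
$t_n\gamma_n(\log\log t_n)^2\to0$.
\end{enumerate}
The ``if'' parts hold without the monotonicity assumption.
\end{theorem}

\begin{example}
For $w_n=1$ we have $t_n=\log n+O(1)$ and $\gamma_n\sim1/n$, and we recover
\eqref{janson} and the stable limits of \cite{BR}. For $W_n=\exp(n^\delta)$
with $0<\delta<1$, convergence holds a.s.\ if $\delta<1/2$, and fails even in
probability if $\delta\ge1/2$. To see the boundary, let, for large $n$,
\[
 \log W_n=\sqrt{n/f(n)},\qquad f(n)=(\log\log n)^p(\log\log\log n)^q,\quad p>0.
\]
Then $t_n\sim\log W_n$ and $t_n\gamma_n\sim1/(2f(n))$, so $\gL_n\pto\gL$. With
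finite variance, the convergence is a.s.\ exactly when $p>1$, or $p=1$ and
$q>1$. With $\alpha<2$, it is a.s.\ exactly when $p>2$, or $p=2$ and $q>0$.
\end{example}

Random weights that are independent of $(K_n)$ are covered by conditioning. The
next theorem allows any dependence between the mass and the shape of a
replacement. Write $|R|:=R(\bbR^d)$.

\begin{theorem}\label{Tiid}
Let $\mu_n=\mu_{n-1}+\delta_{X_n}*R_n$, where $R_n$ is a copy of a random
finite measure $R$, independent of $X_n$ and of the past. Suppose that
$\E|R|<\infty$ and $0<\E\int|x|^2\dd R<\infty$. Let $\eta\sim\E R/\E|R|$,
$m:=\E\eta$, and
\[
 m_k:=\frac{\E\bigl[\int x\dd R;\ |R|\le k\bigr]}{\E\bigl[|R|;\ |R|\le k\bigr]},
 \qquad b_n:=\sum_{k=1}^n\frac{m_k}k,
\]
with $m_k:=m$ if the denominator vanishes. Then
\[
 \Theta_{\sqrt{\log n},\,b_n}(\tmu_n)\asto N\bigl(0,\E[\eta\eta\tr]\bigr).
\]
We may replace $b_n$ by $m\log n$ if\/ $\E|R|\log^+|R|<\infty$, but not in
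general.
\end{theorem}

The version with centring $m\log n$ is an urn counterpart of the a.s.\ central
limit theorems for branching random walks, see e.g.\ \cite{Uchiyama,Biggins}.
The condition $\E|R|<\infty$ cannot be dropped, see Remark~\ref{Rinf}.

\begin{remark}
The triple logarithm has the following heuristic explanation. During $\ell$
consecutive blocks $I(j-1,j)$, each with $\Gamma_j\approx\Gamma$, the
descendants of a single ball take over a fraction $\eps$ of the urn with
probability about $\exp(-c\eps/(\ell\Gamma))$. This distorts $\gL_n$ if the
ball is far from the centre even on the scale reached $\ell$ blocks later. For
normal limits the latter has probability about $\exp(-c2^\ell)$, so near block
$j$ we can afford $\ell\approx\log\log j$. The resulting condition is
$\Gamma\log\log j=o(1/\log j)$.
\end{remark}

As in \cite{Janson,MM}, we use martingales built from Fourier transforms
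(Section~\ref{Smart}) and a representation by a recursive tree
(Section~\ref{Stree}). The use of dyadic blocks is modelled on Prokhorov's
criterion for the strong law of large numbers. Section~\ref{Swin} contains
estimates involving only the weights. Theorem~\ref{TP} is proved in Sections
\ref{Ssuff}--\ref{Snec}, and the other theorems in Sections
\ref{Sreg}--\ref{Siid}. We end with two questions in Section~\ref{Sopen}.

\section{P\'olya urns and martingales}\label{Smart}

We let $\cF_n$ be the history up to step $n$. The positive constants $C$ and
$c$ may depend on the urn and on fixed parameters such as $\eps$ and $s$, but
never on indices of steps or blocks. Let $n_j:=\max\{n:t_n\le2^j\}$, so that
$2^j-1<t_{n_j}\le2^j$ and $I(i,j)=(n_i,n_j]$. Further, let
$\bp_j:=\P(|\eta|>a_j)$, $\widehat\mu(s):=\int e^{\ii s\cdot x}\dd\mu(x)$ and
$\gf:=\widehat\nu$.

\subsection{The random walk}
We use the following classical consequences of \eqref{A}, see
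\cite[Chapter XVII]{Feller} and \cite{Sato}. The law $\gL$ has no atoms, $\hL$
has no zeros, and $|\hL(us)|=|\hL(s)|^{u^\alpha}$ for $u>0$. If $\alpha<2$,
then $2^jp_j$ has a positive limit, by convergence of the L\'evy measures. The
function $a$ is regularly varying of index $1/\alpha$, and hence, for $i\le j$,
\begin{equation}\label{reg}
 a_{j+1}\le Ca_j,\qquad \frac{a_j}{a_i}\ge c2^{(j-i)/3},\qquad
 \frac{a_j}{a_i}\le C2^{2(j-i)/3}\ \text{ if }\alpha=2.
\end{equation}
By \eqref{A}, $t(1-\Re\gf(s/a(t)))\to-\log|\hL(s)|$ locally uniformly.
Integration over $|s|\le1$ gives
\begin{equation}\label{trunc}
 \bp_j\le\E\min\bigl(1,|\eta|^2/a_j^2\bigr)\le C2^{-j}.
\end{equation}

Let $\xi_k\sim(1-\gamma_k)\delta_0+\gamma_k\nu$ be independent, and
$S_n:=\xi_1+\dots+\xi_n$. Since $|\gf-1|^2\le2(1-\Re\gf)$, we have for fixed
$s$, large $t$ and every finite set $I$,
\begin{equation}\label{poi}
 \prod_{k\in I}\E e^{\ii s\cdot\xi_k/a(t)}
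 =\exp\Bigl(\bigl(\gf(s/a(t))-1\bigr)\sum_{k\in I}\gamma_k
 +O\Bigl(\frac1t\sum_{k\in I}\gamma_k^2\Bigr)\Bigr).
\end{equation}
In particular, if $\gamma_n\to0$, then
\begin{equation}\label{ann}
 (S_n-b(t_n))/a(t_n)\dto\gL.
\end{equation}

\subsection{Martingales}\label{SSmart}
We let each ball remember its individual offsets. Define random probability
measures $Q_n$ on sequences $(y_0,\dots,y_n)\in(\bbR^d)^{n+1}$ by
$Q_0:=\tmu_0$ and
\[
 Q_n:=(1-\gamma_n)\,Q_{n-1}\otimes\delta_0
 +\gamma_n\,\delta_{Y^{(n)}}\otimes K_n,
\]
where $Y^{(n)}$ is drawn from $Q_{n-1}$. The images of $Q_n$ under
$y\mapsto\sum_ky_k$ form a version of $(\tmu_n)$. Moreover,
$\E(Q_n\mid\cF_{n-1})=Q_{n-1}\otimes\mathcal L(\xi_n)$, so
$(y_1,\dots,y_n)$ is distributed as $(\xi_1,\dots,\xi_n)$ under $\E Q_n$.

Let $\chi:\bbR^d\to\mathbb C$ be measurable, with $|\chi|\le1$ and $\chi(0)=1$.
Put
\[
 Z_n:=\int\prod_{k=1}^n\chi(y_k)\dd Q_n,\qquad
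 z_n:=\prod_{k=1}^n\E\chi(\xi_k),\qquad M_n:=\frac{Z_n}{z_n},
\]
and $U_n:=\prod_{k=1}^{n-1}\chi(Y_k^{(n)})$. Then $|z_n|$ is non-increasing,
$M_0=1$, and
\begin{equation}\label{dM}
 M_n-M_{n-1}=\frac{\gamma_n}{z_n}
 \Bigl(U_n\int\chi\dd K_n-Z_{n-1}\int\chi\dd\nu\Bigr).
\end{equation}
Since $\E(U_n\mid\cF_{n-1})=Z_{n-1}$, $M_n$ is a martingale as long as
$z_n\ne0$. When $\chi(x)=e^{\ii\theta\cdot x}$ we write $Z_n(\theta)$,
$z_n(\theta)$ and $M_n(\theta)$. If $\gamma_n\to0$, then \eqref{poi} gives, as
$j\to\infty$,
\begin{equation}\label{zabs}
 |z_n(s/a_j)|=|\hL(s)|^{t_n/2^j}+o(1),\qquad\text{uniformly in }n\le n_j.
\end{equation}

\begin{lemma}\label{LF}
Assume \eqref{ann}. Outside a fixed null set, the following holds along every
sequence of pairs $(n,j)$ with $j\to\infty$ and $n_{j-1}\le n\le n_j$. If
$\gL_n\to\gL$, then
\begin{equation}\label{lf}
 Z_n(s/a_j)-z_n(s/a_j)\to0
\end{equation}
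for every $s\in\bbR^d$. Conversely, if \eqref{lf} holds for a.e.\ $s$, then
$\gL_n\to\gL$.
\end{lemma}

\begin{proof}
For $A>0$, $Q_n(|y_0|>A)$ is a martingale with mean $\tmu_0(|y|>A)$. By Doob's
inequality and monotonicity in $A$, its supremum over $n$ tends to $0$ a.s.\ as
$A\to\infty$. Since
$|\widehat{\tmu}_n(\theta)-Z_n(\theta)|\le A|\theta|+2Q_n(|y_0|>A)$, this
difference a.s.\ tends to $0$ as $\theta\to0$, uniformly in $n$. Let
$u:=a(t_n)/a_j\in[c,1]$. By \eqref{ann},
\[
 |\hL_n(us)-\hL(us)|=|Z_n(s/a_j)-z_n(s/a_j)|+o(1).
\]
Weak convergence gives locally uniform convergence of characteristic functions,
and the first claim follows. For the converse, pass to a subsequence with
$u\to u_0$. The characteristic functions $s\mapsto\hL_n(us)$ then converge
a.e.\ to $s\mapsto\hL(u_0s)$. Integrating against Schwartz functions, we obtain
weak convergence of the corresponding measures, and thus $\gL_n\to\gL$.
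\end{proof}

\begin{lemma}\label{Latom}
If $\gamma_n\not\to0$, then $\P(\gL_n\to\gL)=0$, and $\gL_n$ does not converge
to $\gL$ in probability.
\end{lemma}

\begin{proof}
Suppose that $\gamma_n\ge c$ along a subsequence. Choose $A$ such that the
independent events $\{K_n(|x|\le A)\ge1/2\}$ have a (common) positive
probability. On such an event, $\gL_n$ gives mass at least $c/2$ to a ball of
radius $A/a(t_n)\to0$. As $\gL$ has no atoms, the Prokhorov distance from
$\gL_n$ to $\gL$ is then bounded below for large $n$.
\end{proof}

\begin{remark}\label{RA}
Suppose, instead of \eqref{A}, that $\Theta_{a_n',b_n'}(\tmu_n)\pto\gL$ for
some non-random $a_n'\to\infty$, $b_n'$ and atomless $\gL$. The last proof gives
$\gamma_n\to0$, and taking expectations gives $(S_n-b_n')/a_n'\dto\gL$. Since
$|1+\gamma(\gf-1)|^2\le1-2\gamma(1-\gamma)(1-\Re\gf)$, the sequence
$t_n(1-\Re\gf(s/a_n'))$ is bounded for small $s$, and hence for all $s$. The
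expansion \eqref{poi} therefore applies and yields
$(L_{t_n}-b_n')/a_n'\dto\gL$. As $t_{n+1}-t_n\to0$, \eqref{A} follows.
\end{remark}

\section{Estimates for the weights}\label{Swin}

We call the sets $I(i,j)$ \emph{windows}, and identify them with the pairs
$(i,j)$; for $i\ge j$ we let $I(i,j)$ be empty. For a finite set $I$, define
\[
 g_I(\gl):=\sum_{k\in I}\gamma_k\min(1,\gl\gamma_k),\qquad
 \gl_\eps(I):=\sup\{\gl\ge0:g_I(\gl)\le\eps\}\in(0,\infty],
\]
and $\rho_\eps(I):=\exp(-\gl_\eps(I))$. Thus $\gl_\eps(I)<\gl$ if and only if
$g_I(\gl)>\eps$. Since $g_I(\gl)$ is concave in $\gl$ and additive in $I$,
\begin{align}
 \gl_{\eps/r}(I)&\le\gl_\eps(I)/r &&\text{if }r\ge1,\label{r1}\\
 \rho_\eps(I)&\le\rho_{\eps/r}(I_1)+\dots+\rho_{\eps/r}(I_r)
   &&\text{if }I\subseteq I_1\cup\dots\cup I_r.\label{r2}
\end{align}
The definitions also give
\begin{align}
 \rho_\eps(I)&\ge e^{-1/\eps}\quad\text{if }\gamma_k>\eps
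   \text{ for some }k\in I,\label{r3}\\
 \gl_\eps(I)&\ge\eps\Big/\sum_{k\in I}\gamma_k^2.\label{r4}
\end{align}
The next lemma is a martingale version of Montgomery-Smith's estimates for
Rademacher sums \cite{MS}.

\begin{lemma}\label{LM}
Let $(d_k)_{k\in I}$ be real martingale differences with $|d_k|\le\gamma_k$.
Let $D$ be their sum and $D^*$ the largest absolute value of a partial sum.
\begin{enumerate}
\item[(i)] If\/ $0<\eps\le1$, then $\P(D^*>2\eps)\le2\rho_{\eps^2}(I)$.
\item[(ii)] If the conditional variance of each $d_k$ is at least
$\kappa\gamma_k^2$, where $\kappa>0$, then
$\P(|D|>\delta)\ge\delta\rho_\eps(I)$ for some $\delta>0$ depending only on
$\eps$ and $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\E'$ denote expectation given the past, and let $u:=\gl\gamma_k$. Then
$\E'e^{\gl d_k}\le\cosh u\le e^{\min(u,u^2)}$, and so
$\E e^{\gl D}\le e^{\gl g_I(\gl)}$. By Doob's inequality,
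$\P(D^*>2\eps)\le2e^{-\eps\gl}$ for all finite $\gl\le\gl_\eps(I)$. Now (i)
follows from \eqref{r1}.

For (ii) we may assume $\eps\le1/4$ and $\gl:=\gl_\eps(I)<\infty$, so that
$g_I(\gl)=\eps$. If $\gl<1$, then $v:=\sum_I\gamma_k^2=g_I(1)>\eps$. We have
$\E D^2\ge\kappa v$ and, by Azuma's inequality, $\E D^4\le Cv^2$. The claim
then follows from the Paley--Zygmund inequality.

Let $\gl\ge1$. Since $\E'd_k^+=\frac12\E'|d_k|\ge\kappa\gamma_k/2$, the event
$d_k\ge\kappa\gamma_k/4$ has conditional probability at least $\kappa/4$.
Hence, with $c=c(\kappa)$,
\[
 \E'e^{\gl d_k}\ge1+\tfrac\kappa4\bigl(e^{\kappa u/4}-1-\kappa u/4\bigr)
 \ge e^{c\min(u,u^2)} .
\]
Thus $\E e^{\gl D}\ge e^{c\gl\eps}$, while
$\E e^{2\gl D}\le e^{4\gl\eps}\le e^\gl$. The Cauchy--Schwarz inequality gives
\[
 c\eps/2\le e^{c\gl\eps}-e^{c\gl\eps/2}\le\E\bigl[e^{\gl D};D>c\eps/2\bigr]
 \le\bigl(e^\gl\P(D>c\eps/2)\bigr)^{1/2}.\qedhere
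\]
\end{proof}

Taking $d_k=\sigma_k\gamma_k$, we see that each of \eqref{T1} and \eqref{T2},
required for all $\eps$, is unchanged if $\pi_\eps$ is replaced by $\rho_\eps$.
We use these versions from now on.

\begin{lemma}\label{Lbeta}
The following condition does not depend on $\beta>0$:
\begin{equation}\label{Tbeta}
 \sum_{0\le i<j}\exp\bigl(-\beta2^{\beta(j-i)}\bigr)\rho_\eps(i,j)<\infty
 \quad\text{for every }\eps>0.
\end{equation}
\end{lemma}

\begin{proof}
Assume the condition for $\beta'$, and take an integer $r>\beta'/\beta$. Cover
$(i,j)$ by $r$ consecutive windows of length $\ell:=\lceil(j-i)/r\rceil$,
starting at $i$, and use \eqref{r2}. Each window is used for at most $r^2$
pairs $(i,j)$, and
$\exp(-\beta2^{\beta(j-i)})\le C\exp(-\beta'2^{\beta'\ell})$.
\end{proof}

The Borel--Cantelli arguments in Section~\ref{Snec} control only sums over
disjoint windows. The next lemma passes from these to all windows.

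\begin{lemma}\label{Lcover}
Let $u(i,j)\ge0$, and let $\bar u(x,y):=\sum_{0\le i\le x}\sum_{j\ge y}u(i,j)$.
Suppose that $\sum_{(x,y)\in\cD}\bar u(x,y)\rho_{\eps/6}(x,y)\le B<\infty$ for
every family $\cD$ of disjoint windows. Then
$\sum_{i<j}u(i,j)\rho_\eps(i,j)<\infty$.
\end{lemma}

\begin{proof}
Fix an integer $\gl\ge1$, and call a window $J$ \emph{heavy} if
$g_J(\gl)>\eps/3$. Let $\cD$ be a maximal disjoint family of inclusion-minimal
heavy windows. Its members satisfy $\rho_{\eps/6}\ge e^{-\gl/2}$, by
\eqref{r1}.

Suppose that a window $J$ contains no member of $\cD$. Then $J$ is the union of
at most two proper subwindows of members of $\cD$ and at most one window
disjoint from all members. None of these is heavy, so $g_J(\gl)\le\eps$.
Consequently,
\[
 \sum_{J:\,\gl_\eps(J)<\gl}u(J)\le\sum_{J\in\cD}\bar u(J)\le Be^{\gl/2}.
\]
Since $\rho_\eps(J)\le\sum_{\gl=1}^\infty e^{1-\gl}\ind{\gl_\eps(J)<\gl}$, the
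lemma follows.
\end{proof}

\section{P\'olya urns and trees}\label{Stree}

Put $w_0:=W_0$, $K_0:=\tmu_0$ and $X_0:=0$, so that
$\mu_n=\sum_{v=0}^nw_v\delta_{X_v}*K_v$. We may draw $X_n$ in two stages. First
choose a \emph{parent} $v<n$ with probability $w_v/W_{n-1}$. Then draw
$\zeta_n$ from $K_v$, and let $X_n:=X_v+\zeta_n$. The parents are independent,
and they define the weighted recursive tree.

Consider a window $I=I(i,j)$. A node in $I$ is a \emph{founder} if its parent
is not in $I$. A \emph{family} consists of a founder and its descendants in
$I$, and its \emph{mass} is its total weight divided by $W_{n_j}$. Let $F_I$ be
the largest mass of a family. We estimate it by following ancestral lines
backwards; they form a discrete-time version of the coalescents with multiple
collisions of \cite{Pitman}.

\begin{lemma}\label{Lfam}
For each $\eps>0$ there is $\delta>0$ such that
$\P(F_I>\delta)\ge\delta\rho_\eps(I)$ for all windows $I$.
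\end{lemma}

\begin{proof}
We may assume $\eps\le1$ and $\gl_\eps(I)<\infty$. Let
$P:=\lceil\gl_\eps(I)\rceil+1\ge2$; then $g_I(P)>\eps$. Sample $P$ nodes of
$\{0,\dots,n_j\}$ independently, with probabilities proportional to their
weights. They all belong to the same family with probability at most
$\E F_I^{P-1}$.

Follow their ancestral lines through $k=n_j,n_j-1,\dots,n_i+1$. When we reach
$k$, the current positions of the distinct lines are independent and
distributed proportionally to the weights on $\{0,\dots,k\}$. So each line is
\emph{hit}, meaning that it is at $k$, independently with probability
$\gamma_k$. The lines that are hit merge and move to the parent of $k$. The
number of lines therefore makes the transition
\[
 p\mapsto\min\bigl(p,\,1+\operatorname{Bin}(p,1-\gamma)\bigr)
\]
with $\gamma=\gamma_k$; call this a step of size $\gamma$. If the number
reaches $1$, then the sample lies in one family.

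These transitions are stochastically monotone in $p$. Moreover, $r$ steps of
size $\gamma/r$ leave stochastically more lines than one step of size $\gamma$,
since each line escapes being hit independently with probability
$(1-\gamma/r)^r\ge1-\gamma$. For a lower bound we may thus put $h:=\eps/(4P)$
and split step $k$ into $\lceil\gamma_k/h\rceil$ equal steps. The new sizes are
at most $h$, and the sum of their squares is at least
\[
 \tfrac12\sum_{k\in I}\gamma_k\min(\gamma_k,h)\ge\tfrac12hg_I(P)\ge2Ph^2 .
\]
Hence we can form $P-1$ consecutive groups of steps, each with sum of squares
in $[h^2,2h^2]$.

With $p\in[2,P]$ lines, a step of size $\gamma\le h$ causes a merger with
probability at least $\binom p2\gamma^2(1-\gamma)^{p-2}\ge p^2\gamma^2/8$. A
group entered with $p$ lines therefore causes a merger with probability at
least $1-e^{-p^2h^2/8}\ge(ph/4)^2$. Using $P!\ge(P/e)^{P-1}$, we obtain
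\[
 \E F_I^{P-1}\ge\prod_{p=2}^P(ph/4)^2\ge\vartheta^{P-1},\qquad
 \vartheta:=(\eps/50)^2 .
\]
As $F_I\le1$, this implies
\[
 \P(F_I>\vartheta/2)\ge\tfrac12\vartheta^{P-1}
 \ge\tfrac12\vartheta\exp\bigl(-2\gl_\eps(I)\log(50/\eps)\bigr).
\]
Finally, apply this with $\eps/r$ in place of $\eps$, where
$r\ge2\log(50r/\eps)$, and use \eqref{r1}.
\end{proof}

Let $(\xi_k')$ be an independent copy of $(\xi_k)$, and put
$\Delta_i:=\sum_{k\in I(i-1,i)}(\xi_k-\xi_k')$.

\begin{lemma}\label{Lfar}
Let $\eps,\delta$ be as in Lemma~\ref{Lfam}. For $1\le i<j$, $A>0$ and
$b\in\bbR^d$,
\[
 \P\Bigl(\tmu_{n_j}(|x-b|>A)>\frac\delta2\Bigm|\cF_{n_{i-1}}\Bigr)
 \ge\frac\delta2\,\rho_\eps(i,j)\P(|\Delta_i|>2A).
\]
\end{lemma}

\begin{proof}
Let $I=I(i,j)$. Let $\cG$ be generated by the set of founders, by $K_v$ for
$v\in I$, and by the parents and the offsets $\zeta_v$ of the non-founders in
$I$. Then $\cG$ is independent of $\cF_{n_i}$, and given $\cF_{n_i}\vee\cG$,
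$X_v$ has the law $\tmu_{n_i}$ for every founder $v$.

Let $v$ be the first founder of a family of mass $F_I$. This family contributes
$\delta_{X_v}*\tau$ to $\tmu_{n_j}$, where $\tau$ is a $\cG$-measurable measure
of mass $F_I$. Given $\cF_{n_{i-1}}\vee\cG$, the law of $X_v$ is
\[
 \E(\tmu_{n_i}\mid\cF_{n_{i-1}})
 =\tmu_{n_{i-1}}*\mathcal L(S_{n_i}-S_{n_{i-1}}).
\]
We can couple two variables $X,X'$ with this law so that $X-X'$ is distributed
as $\Delta_i$. If $|X-X'|>2A$, then for each $x$, at least one of $X+x$ and
$X'+x$ is at distance more than $A$ from $b$. In that case $\delta_X*\tau$ or
$\delta_{X'}*\tau$ gives mass at least $F_I/2$ to $\{|x-b|>A\}$. Hence
$\delta_{X_v}*\tau$ does so with conditional probability at least
$\frac12\P(|\Delta_i|>2A)$. Now use Lemma~\ref{Lfam}.
\end{proof}

\section{Proof of Theorem \ref{TP}: sufficiency}\label{Ssuff}

In this section we use the convention $\rho_\eps(-1,j):=1$. Allowing $i=-1$
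does not affect the convergence of \eqref{T2} or \eqref{Tbeta}. The next lemma
is an upper bound with the same product form as the lower bound in
Lemma~\ref{Lfar}.

\begin{lemma}\label{Lprod}
Given $\eps,\kappa>0$, there are $\delta>0$ and $C$ such that, for all $\chi$
and $j$ with $|z_{n_j}|\ge\kappa$,
\[
 \P\Bigl(\max_{n\le n_j}|M_n-1|>4\eps\Bigr)
 \le C\sum_{i=0}^jq_i\,\rho_\delta(i-1,j),
\]
where
$q_i:=\P\bigl(\bigl|z_{n_i}^{-1}\prod_{k\le n_i}\chi(\xi_k)-1\bigr|>\eps\bigr)$.
\end{lemma}

\begin{proof}
Let $T$ be the first $n\le n_j$ with $|M_n-1|>2\eps$, or $\infty$ if there is
none. By Doob's inequality, and then Jensen's inequality for $Q_{n_i}$,
\[
 \eps\P(T\le n_i)\le\E\bigl(|M_{n_i}-1|-\eps\bigr)^+\le(1+1/\kappa)q_i .
\]
It remains to show that on $\{n_{i-1}<T\le n_i\}$, $i\ge1$, the event in the
lemma has conditional probability at most $C\rho_\delta(i-1,j)$ given $\cF_T$.
If $\gamma_k>\kappa\eps/2$ for some $k\in I(i-1,j)$, this is trivial by
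\eqref{r3}. Otherwise $|M_T-1|\le3\eps$, since $|M_k-M_{k-1}|\le2\gamma_k/\kappa$
by \eqref{dM}. Then $M$ has to move by more than $\eps$ after time $T$, and we
apply Lemma~\ref{LM}(i) to the real and imaginary parts of
$\frac\kappa2(M_k-M_{k-1})$, $T<k\le n_j$.
\end{proof}

Assume now \eqref{T1} and \eqref{T2} for all $\eps$. By \eqref{T1} and
\eqref{r3}, $\gamma_n\to0$, so \eqref{ann} holds. Fix $s\in\bbR^d$ and
$\eps\in(0,1)$. By \eqref{trunc}, there is an integer $r\ge1$ with
\begin{equation}\label{rr}
 2^{l-r+1}\bp_l\le\eps/2\qquad\text{for all }l\ge0.
\end{equation}

\step{1: Large offsets} We show that a.s., for all large $j$,
\begin{equation}\label{big}
 \max_{n\le n_j}Q_n\Bigl(\max_{1\le k\le n}|y_k|>a_{j+r}\Bigr)\le5\eps .
\end{equation}
This is clear if $\eta$ is bounded, so suppose that all $\bp_l>0$. Partition
the integers $l\ge r$ into the finite intervals
$J_u:=\{l\ge r:2^{-u-1}<\bp_l\le2^{-u}\}$, $u\ge0$. For a non-empty
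$J_u=[l',l'']$, take $\chi(x):=\ind{|x|\le a_{l'}}$, and let $E_u$ be the event
that $|M_n-1|>4\eps$ for some $n\le n_{l''-r}$.

Since $\bp_{l'}\le2\bp_{l''}$, \eqref{rr} gives $1-z_n\le\eps/2$ for these $n$.
Thus $|1/z_n-1|\le\eps$, and so $q_i\le2^i\bp_{l'}\le2^{i+1}\bp_{l''}$. By
Lemma~\ref{Lprod},
\[
 \P(E_u)\le C\bp_{l''}\Phi(l''),\qquad
 \Phi(l):=\sum_{i=0}^l2^i\rho_\delta(i-1,l).
\]
The function $\Phi$ is non-decreasing. The sum of $p_l$ over all $l\ge l''$ in
$J_u\cup J_{u+1}$ is at least $\bp_{l''}-2^{-u-2}\ge\bp_{l''}/2$. Hence, by
\eqref{T2},
\[
 \sum_u\P(E_u)\le C\sum_lp_l\Phi(l)<\infty .
\]
If $j+r\in J_u$ and $E_u$ does not occur, then the $Q_n$-probability in
\eqref{big} is at most $1-Z_n\le1-z_n+|M_n-1|\le5\eps$. So \eqref{big} follows
from the Borel--Cantelli lemma.

\step{2: Truncated offsets} For each $j$, let
$f(x):=a_j^{-1}\,s\cdot x\,\ind{|x|\le a_{j+r}}$ and $\chi:=e^{\ii f}$. We show
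that a.s., for all large $j$, the corresponding martingale satisfies
\begin{equation}\label{small}
 \max_{n\le n_j}|M_n-1|\le4\eps .
\end{equation}
By \eqref{reg} and \eqref{trunc}, $\E f(\xi_k)^2\le C\gamma_k2^{-j}$. In
particular, $|z_{n_j}|\ge\prod_{k\le n_j}(1-C\gamma_k2^{-j})\ge c$ for large
$j$, so Lemma~\ref{Lprod} applies. We claim that, with
$\psi(u):=\exp(-c2^{u/3})$ for a suitable $c$,
\begin{equation}\label{qi}
 q_i\le C\psi(j-i)+C\sum_{l=i}^{j+r-1}2^ip_l\,\psi(j-l),\qquad 0\le i\le j.
\end{equation}

In proving this we may assume that $j-i$ is large. For $i\le l\le j+r$, let
\[
 V_l:=\sum_{k\le n_i}f(\xi_k)\ind{|\xi_k|\le a_l},\qquad V:=V_{j+r}.
\]
Since $|z_{n_i}e^{-\ii\E V}-1|\le\frac12\Var V\le C2^{i-j}$, we have
$q_i\le\P(|V-\E V|>\eps/2)$. By the Cauchy--Schwarz inequality and
\eqref{trunc},
\[
 |\E V-\E V_l|\le(C2^{i-j})^{1/2}(2^i\bp_l)^{1/2}\le\eps/4 .
\]
Distinguishing cases by the largest $|\xi_k|$ not exceeding $a_{j+r}$, we get
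\begin{multline*}
 q_i\le\P\bigl(|V_i-\E V_i|>\eps/4\bigr)\\
 +\sum_{l=i}^{j+r-1}\sum_{k\le n_i}
 \P\bigl(a_l<|\xi_k|\le a_{l+1},\ |V_{l+1}-\E V_{l+1}|>\eps/4\bigr).
\end{multline*}
For $i\le l\le j$, the summands of $V_l$ and $V_{l+1}$ are bounded by
$C2^{-(j-l)/3}$, by \eqref{reg}, and the variances of these sums obey the same
bound. Bernstein's inequality bounds the first probability by $C\psi(j-i)$. The
term with index $(l,k)$ is at most $C\gamma_kp_l\psi(j-l)$. This is trivial
when $j-l$ is below a fixed constant. Otherwise the $k$th centred summand is at
most $\eps/8$ in absolute value, and we apply Bernstein's inequality to the
others, which are independent of $\xi_k$. This proves \eqref{qi}.

We multiply \eqref{qi} by $\rho_\delta(i-1,j)$ and sum over $i$ and $j$. The
first term gives a finite sum by Lemma~\ref{Lbeta}. In the second we use
$\rho_\delta(i-1,j)\le\rho_{\delta/2}(i-1,l)+\rho_{\delta/2}(l,j)$. Since
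$\sum_{j>l-r}\psi(j-l)\le C$ and $\sum_{i\le l}2^ip_l\le C$, the sum is at most
\[
 C\sum_{i\le l}2^ip_l\,\rho_{\delta/2}(i-1,l)
 +C\sum_{l<j}\psi(j-l)\rho_{\delta/2}(l,j).
\]
This is finite by \eqref{T2} and Lemma~\ref{Lbeta}. Hence \eqref{small} follows
from Lemma~\ref{Lprod} and the Borel--Cantelli lemma.

\step{3: Conclusion} Let $Z_n$ and $z_n$ refer to the function $\chi$ of
Step~2. A.s., for large $j$ and all $n\le n_j$, \eqref{big}, \eqref{small} and
\eqref{rr} give, respectively,
\[
 |Z_n(s/a_j)-Z_n|\le10\eps,\qquad|Z_n-z_n|\le4\eps,\qquad
 |z_n-z_n(s/a_j)|\le\eps .
\]
Since $\eps$ is arbitrary, $\max_{n\le n_j}|Z_n(s/a_j)-z_n(s/a_j)|\asto0$ for
each $s$. By Fubini's theorem, this a.s.\ holds for a.e.\ $s$, and
Lemma~\ref{LF} yields $\gL_n\asto\gL$. \qed

\section{Proof of Theorem \ref{TP}: necessity}\label{Snec}

Assume that $\P(\gL_n\to\gL)>0$. Then $\gamma_n\to0$ by Lemma~\ref{Latom}. We
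prove \eqref{T1} and \eqref{T2}, using the following observation.

Let $E_j\in\cF_{n_j}$ be events with $\P(E_j\text{ infinitely often})<1$. Then
there is $B<\infty$ such that, for all $j_1<j_2<\cdots$ and all constants
$u_l\ge0$,
\begin{equation}\label{BC}
 \P(E_{j_l}\mid\cF_{n_{j_{l-1}}})\ge u_l\ \text{ for all }l
 \quad\Longrightarrow\quad\sum_lu_l\le B .
\end{equation}
(There is no conditioning when $l=1$.) Indeed, for some $j_*$, no $E_j$ with
$j\ge j_*$ occurs with a probability $u>0$. Then
$u\le\prod_{j_l\ge j_*}(1-u_l)$, and we may take $B=j_*+\log(1/u)$.

\step{1: Single blocks} We show that
\begin{equation}\label{blocks}
 \sum_j\rho_\eps(j-1,j)<\infty\qquad\text{for every }\eps>0.
\end{equation}
By \eqref{zabs}, we can choose $s$ such that, with $\theta:=s/a_j$ and $j$
large,
\begin{equation}\label{s8}
 c\le|z_n(\theta)|\le1/8,\qquad|z_n(2\theta)|\le1/8,\qquad n_{j-1}\le n\le n_j.
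\end{equation}
For $k\in I(j-1,j)$, let $d_k:=c_0\Re(M_k(\theta)-M_{k-1}(\theta))$ if
\begin{equation}\label{good}
 |Z_{k-1}(\theta)|\le1/4\quad\text{and}\quad|Z_{k-1}(2\theta)|\le1/4,
\end{equation}
and let $d_k:=\sigma_k\gamma_k$ otherwise. Here the signs are independent of
the urn and are added to the filtration, and $c_0>0$ is so small that
$|d_k|\le\gamma_k$.

In \eqref{dM} we now have $|U_k|=1$, and the conditional means of $U_k$ and
$U_k^2$ are $Z_{k-1}(\theta)$ and $Z_{k-1}(2\theta)$. So \eqref{good} implies,
for every $\omega\in\mathbb C$,
\[
 \Var\bigl(\Re(\omega U_k)\mid\cF_{k-1}\bigr)
 \ge\bigl(\tfrac12-\tfrac18-\tfrac1{16}\bigr)|\omega|^2 .
\]
Condition also on $K_k$, take $\omega=\widehat K_k(\theta)/z_k(\theta)$, and
use $\E|\widehat K_k(\theta)|^2\ge|\gf(\theta)|^2\to1$. It follows that
$\Var(d_k\mid\cF_{k-1})\ge c\gamma_k^2$ whether \eqref{good} holds or not. By
Lemma~\ref{LM}(ii), the events
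$E_j:=\{|\sum_{k\in I(j-1,j)}d_k|>\delta\}$ satisfy
$\P(E_j\mid\cF_{n_{j-1}})\ge\delta\rho_\eps(j-1,j)$ for large $j$.

On the event $\gL_n\to\gL$, Lemma~\ref{LF} and \eqref{s8} show that
\eqref{good} holds for all large $k$, and that $M_{n_j}(\theta)$ and
$M_{n_{j-1}}(\theta)$ tend to $1$. Then only finitely many $E_j$ occur, and
\eqref{BC} gives \eqref{blocks}.

\step{2: Disjoint windows} Fix $\eps>0$, and let $\delta$ be given by
Lemma~\ref{Lfam} for $\eps/6$. Choose $A$ with $\gL(|x|\ge A)<\delta/2$, and let
\[
 E_j:=\bigl\{\tmu_{n_j}\bigl(|x-b(t_{n_j})|>Aa_j\bigr)>\delta/2\bigr\},\qquad
 h(i,j):=\P(|\Delta_i|>2Aa_j),
\]
with $h(0,j):=0$. If $\gL_n\to\gL$, then only finitely many $E_j$ occur.
Disjoint windows $(x_l,y_l)$, listed in increasing order, satisfy
$y_l\le x_{l+2}-1$. Applying Lemma~\ref{Lfar} and \eqref{BC} to odd and even
$l$ separately, we find
\begin{equation}\label{disj}
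 \sum_{(x,y)\in\cD}h(x,y)\rho_{\eps/6}(x,y)\le C,
\end{equation}
uniformly over all families $\cD$ of disjoint windows.

\step{3: Proof of \eqref{T2}} By \eqref{reg}, choose $r$ with
$a_{y+r}\ge2Aa_y$ for all $y$. L\'evy's inequality
\cite[Proposition 2.3]{LT} says that
$\P(\max_k|Y_k|>t)\le2\P(|\sum_kY_k|>t)$ for independent symmetric vectors
$Y_k$. Since $\gamma_k\to0$ and $2^x\bp_{y+r}\le C$, it gives, for large $x$
and all $y>x$,
\[
 2h(x,y)\ge1-\prod_{k\in I(x-1,x)}\bigl(1-\gamma_k(1-\gamma_k)\bp_{y+r}\bigr)
 \ge c2^x\bp_{y+r}.
\]
Take $u(i,j):=2^ip_{j+r}$, so that $\bar u(x,y)\le2^{x+1}\bp_{y+r}\le C$. A
disjoint family contains only boundedly many windows with small $x$. Hence
\eqref{disj} and Lemma~\ref{Lcover} yield
$\sum_{i<j}2^ip_{j+r}\rho_\eps(i,j)<\infty$. By \eqref{r2}, \eqref{trunc} and
\eqref{blocks},
\[
 \sum_{j}\sum_{i<j+r}2^ip_{j+r}\rho_{2\eps}(i,j+r)
 \le\sum_{i<j}2^ip_{j+r}\rho_\eps(i,j)+C\sum_j\rho_\eps(j,j+r)<\infty .
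\]
As $\eps$ is arbitrary, this proves \eqref{T2}.

\step{4: Proof of \eqref{T1}} If $\alpha<2$, then
$2^ip_j\ge c2^{i-j}\ge c\exp(-2^{j-i})$ for large $j$, so \eqref{T2} implies
\eqref{T1}. Let therefore $\alpha=2$.

Consider a window $(x,y)$. Put $\ell:=y-x$, $v:=2\ell+v_0$ and $x':=x-1-v$,
where the integer $v_0$ is chosen below. Cutting $(2^{x-1},2^x]$ into $2^v$
equal intervals splits $I(x-1,x)$ into $2^v$ pieces, on each of which
$\sum\gamma_k=2^{x'}+O(1)$. Divide the sum of $\xi_k-\xi_k'$ over a piece by
$a_{x'}$. By \eqref{poi}, its characteristic function tends to $|\hL|^2$ as
$x'\to\infty$, uniformly in $x$ and the piece. The limit law is symmetric and
not $\delta_0$. So there is a unit vector $e_0$ such that, for large $x'$, each
of these sums has $e_0$-component exceeding $ca_{x'}$ with probability at least
$c$. If all of them do, then by \eqref{reg},
\[
 |\Delta_x|\ge c2^va_{x'}\ge c2^{v-2(v+\ell)/3}a_y=c2^{v_0/3}a_y,
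\]
where $c$ does not depend on $v_0$. Fix $v_0$ such that this exceeds $2Aa_y$.
Then, for some $x_0$,
\[
 h(x,y)\ge c^{2^v}\ge\exp(-C4^\ell)\qquad\text{whenever }x\ge2\ell+x_0 .
\]

Take $u(i,j):=\exp(-3\cdot8^{j-i})$; then $\bar u\le Cu$. We have
$\bar u(x,y)\le Ch(x,y)$ when $x\ge2\ell+x_0$, and the sum of $\bar u$ over all
other windows is finite. By \eqref{disj} and Lemma~\ref{Lcover}, \eqref{Tbeta}
holds with $\beta=3$. Lemma~\ref{Lbeta} now gives \eqref{T1}, and
Theorem~\ref{TP} is proved. \qed

\section{Proofs of Theorems \ref{Tprob} and \ref{Treg}}\label{Sreg}

\begin{proof}[Proof of Theorem~\ref{Tprob}]
Each of the two conditions implies $\gamma_n\to0$, see Lemma~\ref{Latom}. Let
$\theta:=s/a_j$ with $j$ large. By \eqref{dM}, omitting the argument $\theta$,
\begin{equation}\label{L2}
 \E|M_n-1|^2=\sum_{k\le n}\frac{\gamma_k^2v_k}{|z_k|^2},\qquad
 v_k:=\E|\widehat K_k|^2-|\gf|^2\E|Z_{k-1}|^2 .
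\end{equation}
We have $v_k\le1-|\gf z_{k-1}|^2\le2(1+t_k)(1-\Re\gf)\le C(1+t_k)2^{-j}$. Thus,
by \eqref{zabs},
\[
 \max_{n\le n_j}\E|Z_n-z_n|^2\le C2^{-j}+C\sum_{i=1}^j2^{i-j}\Gamma_i .
\]
If $\Gamma_j\to0$, this tends to $0$ for each $s$. Every sequence of pairs
$(n,j)$ in Lemma~\ref{LF} then has a subsequence along which, a.s., \eqref{lf}
holds for a.e.\ $s$. Hence $\gL_n\pto\gL$.

Conversely, let $\gL_n\pto\gL$, and choose $s$ as in \eqref{s8}. By
Lemma~\ref{LF} and bounded convergence, $\E|Z_n-z_n|^2\to0$ uniformly for
$n_{j-1}\le n\le n_j$. Therefore $v_k\ge|\gf|^2(1-\E|Z_{k-1}|^2)\ge1/2$ for
$k\in I(j-1,j)$ and large $j$. Now \eqref{L2} gives
$\Gamma_j\le2\E|M_{n_j}-1|^2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Treg}]
For $j\ge2$,
\begin{equation}\label{harm}
 \frac14\le\sum_{k\in I(j-1,j)}\frac{\gamma_k}{t_k}\le2 .
\end{equation}
Since $\gamma_k^2=(t_k\gamma_k)\gamma_k/t_k$, (i) follows from
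Theorem~\ref{Tprob}.

In case (ii), let $u_\ell:=\exp(-2^\ell)$ and $N(i):=\log\log i$. In case
(iii), let $u_\ell:=2^{-\ell}$ and $N(i):=\log i$. In both cases the criterion
of Theorem~\ref{TP} is
\begin{equation}\label{test}
 \sum_{i\ge0}\sum_{\ell\ge1}u_\ell\,\rho_\eps(i,i+\ell)<\infty
 \quad\text{for every }\eps>0,
\end{equation}
while the stated condition is that $t_k\gamma_k=o(1/(N(i)\log i))$ for
$k\in I(i-1,i)$.

Assume the latter. For given $i$, the terms with $\ell>3N(i)$ have sum
$O(i^{-2})$. For $\ell\le3N(i)$, \eqref{harm} gives
$\sum_{I(i,i+\ell)}\gamma_k^2=o(1/\log i)$, so
$\rho_\eps(i,i+\ell)=O(i^{-2})$ by \eqref{r4}. Hence \eqref{test} holds.

If the condition fails, then by monotonicity there are $c_1>0$ and infinitely
many $J$ such that $t_k\gamma_k\ge\beta:=c_1/(N(J)\log J)$ for all
$k\le n_{J-1}$. For such a large $J$, take $\ell:=\lfloor N(J)/2\rfloor$ and
$\gl:=\frac14\log J$. Then $u_\ell\ge J^{-1/2}$, and for $J/4\le i\le J/2$,
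\[
 g_{I(i,i+\ell)}(\gl)\ge\gl\beta\sum_{k\in I(i,i+\ell)}\frac{\gamma_k}{t_k}
 \ge\frac{\gl\beta\ell}4>\frac{c_1}{50}.
\]
With $\eps:=c_1/50$ we get $\rho_\eps(i,i+\ell)\ge J^{-1/4}$. The series in
\eqref{test} is thus at least $cJ^{1/4}$ for infinitely many $J$, so it
diverges.
\end{proof}

\section{Proof of Theorem \ref{Tiid}}\label{Siid}

Write $R_k=w_kK_k$ with $w_k:=|R_k|$ (and $K_k:=\delta_0$ if $w_k=0$). A.s.,
$W_n\sim n\E|R|$, and $w_k\le k$ for large $k$. Since
$\sum_kk^{-2}\E[|R|^2;|R|\le k]\le2\E|R|$, we have a.s.
\begin{equation}\label{sq}
 \sum_k\gamma_k^2<\infty,\qquad t_n=\log W_n+O(1)=\log n+O(1).
\end{equation}

\step{1: Random centring} Condition on $(R_k)$. Section~\ref{SSmart} applies
with $\nu$ replaced by $K_k$ at step $k$, so that
$\xi_k\sim(1-\gamma_k)\delta_0+\gamma_kK_k$. If $f\ge0$, $f(0)=0$ and
$\E f(\eta)<\infty$, then the law of large numbers and summation by parts give,
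for a.e.\ $(R_k)$,
\[
 \sum_{k\le n}\E f(\xi_k)=\sum_{k\le n}\frac1{W_k}\int f\dd R_k
 =\bigl(\E f(\eta)+o(1)\bigr)\log n .
\]
We use this for $f(x)=(u\cdot x)^2$ and $f(x)=|x|^2\ind{|x|>A}$, with rational
$u$ and $A$. Also,
$\sum_{k\le n}|\E\xi_k|^2\le\sum_{k\le n}\gamma_k\E|\xi_k|^2=o(\log n)$. By
Lindeberg's theorem, \eqref{ann} holds with $a(t)=\sqrt t$,
$\gL=N(0,\E[\eta\eta\tr])$, and $b(t_n)$ replaced by
\[
 B_n:=\sum_{k\le n}\frac1{W_k}\int x\dd R_k .
\]

Let $\theta:=s2^{-j/2}$. Then $|z_{n_j}(\theta)|\ge c$ for large $j$, and
\eqref{L2} holds with
\[
 v_k=|\widehat K_k|^2\bigl(1-\E|Z_{k-1}|^2\bigr)\le1-|z_{k-1}|^2
 \le\Var(\theta\cdot S_{k-1})\le C(1+t_k)2^{-j}.
\]
By Doob's inequality and \eqref{sq}, summing over large $j$,
\[
 \sum_j\E\max_{n\le n_j}|M_n(\theta)-1|^2
 \le C\sum_k\gamma_k^2(1+t_k)\sum_{j:\,2^j\ge t_k}2^{-j}<\infty .
\]
Fubini's theorem and Lemma~\ref{LF} now give
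$\Theta_{\sqrt{t_n},B_n}(\tmu_n)\asto\gL$.

\step{2: Deterministic centring} We remove the conditioning and show that
$B_n=b_n+O(1)$ a.s. The sequence $(m_k)$ has bounded variation, since its
numerator and denominator do and the latter has a positive limit. The vectors
\[
 D_k:=\ind{w_k\le k}\int(x-m_k)\dd R_k
\]
are independent and centred, and
$|D_k|^2\le Cw_k\ind{w_k\le k}\int(1+|x|^2)\dd R_k$. Hence
$\sum_kk^{-2}\E|D_k|^2<\infty$. The martingale $\sum_kD_k/W_{k-1}$ thus has
a.s.\ summable conditional variances, and converges a.s. The terms of
$\sum_kD_k/W_k$ differ from its terms by $\gamma_kD_k/W_{k-1}$, which is
absolutely summable by the Cauchy--Schwarz inequality. Therefore
$B_n=\sum_{k\le n}m_k\gamma_k+O(1)$. Finally,
$\sum_{k\le n}m_k(\gamma_k-1/k)=O(1)$ by \eqref{sq} and summation by parts.

\step{3: Linear centring} Since $\E\int(x-m)\dd R=0$, the Cauchy--Schwarz
inequality gives
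\[
 |m_k-m|^2\le C\E\bigl[|R|;|R|>k\bigr]\,
 \E\Bigl[\int|x-m|^2\dd R;\,|R|>k\Bigr].
\]
If $\E|R|\log^+|R|<\infty$, this is $o(1/\log k)$, and so
$b_n=m\log n+o(\sqrt{\log n})$. For a counterexample, let $R$ be $\delta_0$ or
$w\delta_1$ with probability $1/2$ each, where $\E[w;w>k]\sim(\log k)^{-1/3}$.
Then $m-m_k\sim c(\log k)^{-1/3}$, and $m\log n-b_n$ is of order
$(\log n)^{2/3}$. \qed

\begin{remark}\label{Rinf}
Let the weights in \eqref{urn} be i.i.d., not a.s.\ zero, and independent of
$(K_n)$. Under \eqref{A}, we then have $\gL_n\asto\gL$ if and only if
$\E w_1<\infty$.

If $\E w_1<\infty$, then \eqref{sq} holds. By \eqref{r4},
$\rho_\eps(I)\le\eps^{-1}\sum_I\gamma_k^2$. The coefficients in \eqref{T1} and
\eqref{T2} are $O(2^{i-j})$, so both series converge.

If $\E w_1=\infty$, let $G(x):=\P(w_1>x)$ and
$H(x):=\E\min(w_1,x)=\int_0^xG$. Consider the event that $w_n\le W_{n-1}$ for
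all large $n$. On it, $\sum_nG(W_{n-1})<\infty$ a.s., by the conditional
Borel--Cantelli lemma. The non-negative variables
$G(W_{n-1})\min(w_n,W_{n-1})/H(W_{n-1})$ have conditional means $G(W_{n-1})$,
so they too are a.s.\ summable on this event. But there they eventually
dominate $\log H(W_n)-\log H(W_{n-1})$, although $H(W_n)\to\infty$. The event
is therefore null. Thus a.s.\ $\gamma_n>1/2$ infinitely often, and
Lemma~\ref{Latom} applies.
\end{remark}

\section{Some open problems}\label{Sopen}

Theorem~\ref{TP} allows arbitrary masses, but the shapes $K_n$ are identically
distributed. This is not needed in Section~\ref{Stree}, but
Section~\ref{Ssuff} relies on it through \eqref{trunc}.

\begin{problem}
Find a necessary and sufficient condition for a.s.\ convergence when the $K_n$
are independent with different distributions, and $S_n$ has a scaling limit.
\end{problem}

\begin{problem}
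Suppose that $0<\E|\eta|^2<\infty$ and that
$t_n\gamma_n\log\log t_n\log\log\log t_n$ has a limit in $(0,\infty)$. What is
the a.s.\ set of vague limit points of $\gL_n$?
\end{problem}

\end{document}
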